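\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\EExt}{\mathscr{E}xt}
\newcommand{\HHom}{\mathscr{H}om}
\newcommand{\Mo}{\mathsf{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
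\newcommand{\p}{\mathbb{P}}
\newcommand{\Op}{\OO_{\p^1}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[ACM bundles on prime Fano threefolds: a short proof]{A short proof of the classification of\\ rank 2 ACM bundles on prime Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Prime Fano threefolds, ACM bundles, Lazarsfeld--Mukai bundles, elementary modifications.}
\subjclass[2020]{Primary 14J60. Secondary 14J45, 14D20.}

\begin{abstract}
Brambilla and Faenzi determined the Chern classes of rank $2$ ACM bundles on a smooth non-hyperelliptic prime Fano threefold, under a hypothesis on lines that was later removed by Ciliberto, Flamini and Knutsen. We give a short proof of the unconditional statement.

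For odd $c_1$, the first bundle is produced by the positivity of a Chern number, and all the others by one dimension count. For even $c_1$, a first order computation is enough.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\p^N$ be a smooth complex projective variety. A vector bundle $F$ on $X$ is \emph{arithmetically Cohen--Macaulay (ACM)} when $\HH^k(X,F(t))$ vanishes for $0<k<\dim X$ and every integer $t$. On projective spaces and on quadrics these bundles were classified by Horrocks \cite{Hor} and Kn\"orrer \cite{Kno}. For Fano threefolds of index $2$ and degree $3$, $4$ or $5$, those of rank $2$ were classified by Arrondo and Costa \cite{AC}.

The next case is that of \emph{prime} Fano threefolds, whose Picard group is generated by $-K_X$. Their genus $g$ is defined by $-K_X^3=2g-2$. Madonna \cite{Mad} listed the possible Chern classes of a rank $2$ ACM bundle on such a threefold, and Brambilla and Faenzi \cite{BF} determined which ones occur. The purpose of this note is to give a simpler proof of their theorem. As in \cite{Mad}, and tacitly in \cite{BF}, sums of line bundles are left aside. We twist so that $c_1\in\{0,1\}$.

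\begin{thm*}
Let $X$ be a smooth prime Fano threefold of genus $g$ whose anticanonical class is very ample, and let $c_1\in\{0,1\}$. There is an indecomposable ACM bundle of rank $2$ on $X$ with Chern classes $c_1,c_2$ if and only if one of the following holds:
\begin{enumerate}[i)]
\item $c_1=1$, and either $c_2=1$ or $\frac g2+1\le c_2\le g+3$;
\item $c_1=0$, and $c_2\in\{2,4\}$.
\end{enumerate}
\end{thm*}

In \cite{BF}, existence for $c_1=1$ and $c_2\ge\frac g2+2$ requires $X$ to be \emph{ordinary}, that is, to contain a line with normal bundle $\Op\oplus\Op(-1)$. The proof there takes the bundles of minimal $c_2$ from a genus by genus analysis in the literature. It then raises $c_2$ by modifications along lines, using \cite{BF7}, with a separate argument for $c_2=g+3$. Ciliberto, Flamini and Knutsen \cite{CFK} gave a second proof of the odd case, for all $X$. They find an elliptic curve of minimal degree through Mukai's description of the K3 sections and the period map. They then smooth unions of elliptic curves and lines, which calls for a detailed study of the Hilbert schemes of elliptic curves.

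The proof below uses neither Mukai's models nor periods, and it smooths no elliptic curve. It has three ingredients.

\begin{enumerate}[(1)]
\item \emph{A Chern number.} For $g\ge6$ we consider Lazarsfeld--Mukai bundles on a pencil of hyperplane sections. A positive top Chern class forces one of them to have two independent sections with zero wedge product (Proposition \ref{pencil}). This gives the bundle of minimal $c_2$, in even and odd genus.

The pencil, and the passage from a divisor on one of its members to a sheaf on $X$, are taken from Bayer, Kuznetsov and Macr\`i \cite{BKM}, whose theorem covers rank $2$ in even genus. The Chern number replaces their analysis of extension classes on a Petri general curve. The wedge map on pencils of sections is a familiar tool on a fixed K3 surface, see \cite{Voi}.

\item \emph{A dimension count.} As in \cite{BF7,BF}, we raise $c_2$ by deforming an elementary modification; see \cite{JMT} for modifications along rational curves of higher degree in $\p^3$. We observe that the singular locus of the deformation is locally cut out by three equations. This makes the vanishing of obstruction spaces unnecessary in the induction (Proposition \ref{smoothing}). Lines take us to $c_2=g+1$, and twisted cubics to $g+2$ and $g+3$. The advantage of cubics is that the bundle being modified still has three sections, so it is generated outside a curve.

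\item \emph{A cyclic module.} For $(c_1,c_2)=(0,4)$ we start from two disjoint conics, as \cite{BF} does, but we deform their Serre bundle, which is already locally free. Its module $\HH^1_*$ has a single generator, and one first order deformation kills it.
\end{enumerate}

Section \ref{prelim} lists the classical results that we quote and shows that conditions i) and ii) are necessary. Existence is proved in Section \ref{odd} for $c_1=1$ and in Section \ref{even} for $c_1=0$. No result of \cite{BF,BF7,CFK,BKM} is assumed. We also recover the generically smooth components found in \cite[Theorems 3.1 and 4.1]{BF}.

\section{Preliminaries}\label{prelim}

From now on $X\subset\p^{g+1}$ is as in the Theorem, so that $g\ge3$ and $\omega_X=\OO_X(-1)$. Chern classes are written as integers, $c_2$ being measured by its degree. We put $\HH^k_*(F)=\bigoplus_t\HH^k(F(t))$ and
\[
n=\lfloor g/2\rfloor,\qquad m=g+1-n=\lceil g/2\rceil+1 .
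\]
The twist $F(t)$ of a sheaf on $X$ always refers to $\OO_X(1)$. On a smooth rational curve, the line bundle of degree $k$ is written $\Op(k)$.

\subsection{Prime Fano threefolds and their curve sections}\label{facts}

By Kodaira vanishing, $\HH^1_*(\OO_X)=\HH^2_*(\OO_X)=0$. Since $\OO_X(1)$ generates $\Pic X$, every hyperplane section is integral, and $X$ contains no surface of degree less than $2g-2$. We quote the following facts.

\begin{enumerate}[(a)]
\item A very general hyperplane section is a K3 surface whose Picard group is generated by $\OO(1)$ \cite{Moi}.
\item The Hilbert scheme of lines in $X$ is non-empty of pure dimension $1$, and $X$ is covered by conics; see \cite{Isk}, \cite[Chapter 4]{IP}, \cite[Section 2]{KPS}. A smooth quartic threefold contains two disjoint lines \cite{HT}; we need this only if it is not ordinary.
\item For $g=3,4,5$, the threefold $X$ is a complete intersection of type $(4)$, $(2,3)$, $(2,2,2)$ respectively \cite{IP}.
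\item If a component of the space of rational curves covers a smooth projective variety, its general member is free. This member has anticanonical degree at least $2$ and avoids any given closed subset of codimension at least $2$ \cite[II.3]{Kol}.
\item If $C$ is a smooth hyperplane section of a surface as in (a), then by \cite{Laz}
\begin{equation}\label{BN}
\hh^0(A)\,\hh^1(A)\le g\le 2n+1\qquad\text{for every line bundle $A$ on $C$.}
\end{equation}
\item On a smooth curve $C$ of genus $g$, the locus $W^1_m(C)$ of line bundles of degree $m$ with $\hh^0\ge2$ is non-empty, of dimension at least $g-2n$. If $k\ge 2g-1$ and a Poincar\'e bundle on $C\times\Pic^k(C)$ is trivial on $\{p\}\times\Pic^k(C)$, then its direct image on $\Pic^k(C)$ has ample dual. For both statements see \cite[Chapter VII, \S2]{ACGH}.
\end{enumerate}

A \emph{general conic} is always taken in a covering component. By (d) it is smooth with trivial normal bundle.

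\subsection{Basic formulas and moduli spaces}

For a rank $2$ bundle $F$ on $X$, Riemann--Roch reads
\begin{equation}\label{RR}
\chi(F)=2-\tfrac12c_2\quad\text{if }c_1=0,\qquad\qquad\chi(F)=g+3-c_2\quad\text{if }c_1=1 .
\end{equation}
By Serre duality, $F$ is ACM as soon as $\HH^1_*(F)=0$.

We use the Hartshorne--Serre correspondence \cite[Theorem 4.1]{Har}. A locally complete intersection curve $Z\subset X$ with an isomorphism $\omega_Z\cong\OO_Z(c-1)$ determines a rank $2$ bundle $F$ with a section vanishing on $Z$, and conversely. They are related by
\begin{equation}\label{serre}
0\to\OO_X\to F\to\cI_Z(c)\to0 ,
\end{equation}
so that $c_1(F)=c$, $c_2(F)=\deg Z$ and $\HH^1_*(F)\cong\HH^1_*(\cI_Z(c))$.

Let $F$ be reflexive of rank $2$ with $c_1=1$. Then $F^*\cong F(-1)$, and $F$ is (slope) stable if and only if $\HH^0(F^*)=0$. Serre duality gives $\chi(F(-1))=-\chi(F,\OO_X)$, that is,
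\begin{equation}\label{c3}
2\chi(F(-1))=\operatorname{length}\EExt^1(F,\OO_X).
\end{equation}
Thus $F$ is locally free exactly when $\chi(F(-1))=0$; compare \cite[Proposition 2.6]{Har}.

Let $\Mo(d)$ be the moduli space of stable torsion-free sheaves $F$ of rank $2$ with $c_1=1$, $c_2=d$ and $\chi(F(-1))=0$. It carries a universal sheaf locally in the \'etale topology. Since $\Ext^3(F,F)=\Hom(F,F(-1))^*=0$, every component through $[F]$ has dimension at least
\begin{equation}\label{expdim}
\ext^1(F,F)-\ext^2(F,F)=1-\chi(F,F)=2d-g-2 ,
\end{equation}
and $\Mo(d)$ is smooth of this dimension at $[F]$ if $\Ext^2(F,F)=0$; see \cite[\S4.5]{HL}.

\begin{dfn}
A bundle $F$ in $\Mo(d)$ is \emph{good} if it is ACM and $\Mo(d)$ has dimension $2d-g-2$ at $[F]$.
\end{dfn}

If $F\in\Mo(d)$ is ACM, then $F^*$ has no cohomology at all, $F$ has no higher cohomology, and $\hh^0(F)=g+3-d$.

\begin{lem}\label{sections}
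\begin{enumerate}[i)]
\item A reflexive sheaf on $X$ with $c_1\le0$ which is generically generated by its global sections is trivial.
\item Let $F$ be a bundle in $\Mo(d)$. Two independent sections of $F$ generate it outside a hyperplane section. Three independent sections generate it outside a closed set of dimension at most $1$.
\end{enumerate}
\end{lem}

\begin{proof}
i) Choose sections forming a basis at the generic point. Their determinant is a non-zero section of $\OO_X(c_1)$, hence a constant. So they form a basis in codimension $1$, and therefore everywhere.

ii) If $s_1\wedge s_2=0$, both sections lie in a subsheaf $\OO_X(k)$. Stability gives $k\le0$, so they are dependent. Consequently, if $s_1,s_2,s_3$ are independent, so are the linear forms $s_1\wedge s_2$ and $s_1\wedge s_3$. These cut out two distinct integral surfaces.
\end{proof}

\subsection{Restrictions on the Chern classes}

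The next lemma is known, see \cite[Section 3]{BF7}. We prove it by the usual method of Mukai and Lazarsfeld.

\begin{lem}\label{minimal}
Let $F$ be a stable reflexive sheaf of rank $2$ on $X$ with $c_1=1$. Then $c_2(F)\ge m$. If $c_2(F)=m$ and $g\ge4$, then $F$ is an ACM bundle, generated by its sections outside a finite set.
\end{lem}

\begin{proof}
Let $S$ be a very general hyperplane section. The bundle $F_S$ is stable, because semistability in rank less than $\dim X$ is inherited by a general hyperplane section \cite{Mar}. A stable sheaf $G$ on $S$ of rank $r$ with $c_1=1$ has $\chi(G,G)\le2$, which by Riemann--Roch means
\begin{equation}\label{mukai}
r\,(\chi(G)-r)\le g .
\end{equation}
As $\chi(F_S)=g+3-c_2(F)$, we get $c_2(F)\ge m$.

Suppose that $c_2(F)=m$ and $n\ge2$. Let $G$ be either $F_S$ or the kernel of a surjection $F_S\to\CC_x$, so that $\chi(G)\ge n+1$. If $\HH^1(G)\neq0$, there is a non-split extension $0\to\OO_S\to G'\to G\to0$. The sheaf $G'$ is stable. Indeed, a stable quotient with $c_1\le 0$ is not a quotient of $G$, so it receives a non-zero map from $\OO_S$; it is then $\OO_S$, and the extension splits. Now \eqref{mukai} for $G'$ gives $3n\le g$, which is false. Hence $\HH^1(F_S)=0$ and $F_S$ is globally generated.

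Two general sections give a sequence $0\to\OO_S^2\to F_S\to A\to0$, where $A$ is a line bundle on a smooth canonical curve and $\hh^0(A)=n$. Since $\deg A>0$, we have $\HH^1(F_S(t))=0$ for $t\ge1$. By duality $\HH^1_*(F_S)=0$. Therefore the maps $\HH^k(F(t-1))\to\HH^k(F(t))$ are surjective for $k=1$ and injective for $k=2$. These groups vanish for $t\ll0$ if $k=1$, because $F$ is reflexive, and for $t\gg0$ if $k=2$. So they all vanish, and $F$ is locally free by \eqref{c3}. Finally $\HH^0(F)=\HH^0(F_S)$ generates $F$ along the ample divisor $S$.
\end{proof}

\begin{proof}[Proof that {\rm i)} and {\rm ii)} are necessary]
We follow \cite{Mad}. Let $F$ be indecomposable and ACM. Let $G$ be the twist of $F$ with $\HH^0(G)\ne0=\HH^0(G(-1))$, and put $c=c_1(G)$. A non-zero section of $G$ vanishes on a curve $Z$, which is non-empty because $G$ does not split. By \eqref{serre} we have $\HH^1(\cI_Z)=0$, so
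\[
\tfrac12(1-c)\deg Z=\chi(\OO_Z)\le\hh^0(\OO_Z)=1 .
\]
If $c\le0$, this leaves $(c,\deg Z)=(-1,1)$ or $(0,2)$. The Chern classes of $F$ are then $(1,1)$ or $(0,2)$.

Let $c\ge1$. As $\HH^3(G(-c))=\HH^0(G(-1))^*=0$, the bundle $G$ is $(3-c)$-regular. So $G(3-c)$ has sections, and $c\le3$. If $c\in\{2,3\}$, then $F=G(-1)$ has no cohomology, and \eqref{RR} gives the classes $(0,4)$ or $(1,g+3)$. If $c=1$, then $F=G$ is stable and $\chi(F)>0$. Hence $m\le c_2\le g+2$ by Lemma \ref{minimal} and \eqref{RR}.
\end{proof}

Conversely, \eqref{serre} applied to a line and to a conic gives, up to twist, ACM bundles with classes $(1,1)$ and $(0,2)$. A sum of two line bundles with $c_1\in\{0,1\}$ has $c_2\le0$, so these bundles and all those constructed below are indecomposable. The Theorem thus follows from Theorems \ref{thm-odd} and \ref{thm-even}.

\section{The case of odd first Chern class}\label{odd}

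\begin{thm}\label{thm-odd}
For $m\le d\le g+3$, the space $\Mo(d)$ contains a good bundle.
\end{thm}

We construct a good bundle for $d=m$, and then modify it along rational curves.

\subsection{Bundles with minimal $c_2$}

\subsubsection{Genus $g\le5$}\label{low}

Here we use the classical curves of \cite{Mad,BF}: plane cubics for $g=3,4$, and complete intersections of two quadrics in a $\p^3$ for $g=5$. They have degree $m$. Note that for $g=4,5$ every quadric containing $X$ has rank at least $5$, since its vertex must miss $X$.
\begin{itemize}
\item If $g=3$, a plane cubic in $X$ is residual to a line $L_0\subset X$ in a plane through $L_0$. There are $1+2$ parameters.
\item If $g=4$, a plane cubic in $X$ is cut by a plane lying in the quadric through $X$. There are $3$ parameters.
\item If $g=5$, such a quartic lies on only a pencil of quadrics of its $\p^3$. So it is cut by a $\p^3$ lying in a quadric of the net, necessarily a singular one. The general quadric of the net is smooth by Bertini, so there are $1+3$ parameters.
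\end{itemize}
Conversely, all these linear spaces meet $X$ in curves, because $X$ contains no plane and no quadric surface. So the curves exist and form a family of dimension $m$.

Each such curve $Z$ has $\omega_Z\cong\OO_Z$ and $\HH^1_*(\cI_Z)=0$, so it is the zero locus of a section $s$ of an ACM bundle $F\in\Mo(m)$. As $F$ has no higher cohomology, the pairs $(F',[s'])$ near $(F,[s])$ form a $\p^{n+1}$-bundle over a neighbourhood of $[F]$. Such a pair is determined by the zero locus of $s'$, which is again a complete intersection of the same type. Hence $\dim_{[F]}\Mo(m)\le m-n-1=2m-g-2$, and $F$ is good.

We record for later use that, in any genus,
\begin{equation}\label{planecubics}
\text{the singular plane cubics in $X$ depend on at most $2$ parameters.}
\end{equation}
For $g=3$, apply generic smoothness to the projection $\operatorname{Bl}_{L_0}X\to\p^2$, whose fibres are the cubics residual to $L_0$. For $g=4$, apply Kleiman's transversality theorem on the smooth locus of the quadric, which is homogeneous. For $g\ge5$ there are no plane cubics, by \eqref{serre} and Lemma \ref{minimal}.

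\subsubsection{Genus $g\ge6$}

Fix a curve section $C$ as in \S\ref{facts}(e), and let $(S_t)_{t\in\p^1}$ be the pencil of hyperplane sections through $C$. Each $S_t$ is smooth along its ample Cartier divisor $C$. So it has isolated singularities and is normal.

By \eqref{BN}, every $A\in W^1_m(C)$ has $\hh^0(A)=2$, $\hh^1(A)=n$ and no base point. The kernel of $\HH^0(A)\otimes\OO_{S_t}\to A$ is a rank $2$ bundle without sections. Its dual is the Lazarsfeld--Mukai bundle $E_{t,A}$, which has determinant $\OO_{S_t}(1)$ and fits into
\begin{equation}\label{LM}
0\to\HH^0(A)^*\otimes\OO_{S_t}\to E_{t,A}\to\omega_C\otimes A^{-1}\to0 .
\end{equation}
Since $\HH^1(\OO_{S_t})=0$, it has $n+2$ independent sections, which generate it outside a finite set.

\begin{prop}\label{pencil}
For some $t$ and $A$, the bundle $E_{t,A}$ has two independent sections $s_1,s_2$ with $s_1\wedge s_2=0$.
\end{prop}

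\begin{proof}
Let $W$ be a point of $W^1_m(C)$ if $g$ is even, and the normalization of an irreducible curve in $W^1_m(C)$ if $g$ is odd. Thus $\dim W=g-2n$. Let $\sA$ be a Poincar\'e bundle on $C\times W$, trivial on some $\{p\}\times W$. Let $\sP$ and $\sQ$ be the associated bundles on $W$ with fibres $\HH^0(A)^*$ and $\HH^0(\omega_C\otimes A^{-1})$. Twisting by a large multiple of $p$ embeds $\sP^*$ and $\sQ$ as subbundles in pull-backs of the direct images of \S\ref{facts}(f). Hence $\sP$ and $\sQ^*$ are ample.

In this proof, twists refer to $\Op(1)$ on the base of the pencil, and $f$ is the class of this line bundle. The total space of the pencil is $\tilde X=\operatorname{Bl}_CX$. Its exceptional divisor $\Delta=C\times\p^1$ has normal bundle $\omega_C\boxtimes\Op(-1)$. On $\tilde X\times W$, the dual $\sE$ of the kernel of $\sP^*\otimes\OO\to\sA_{\Delta\times W}$ is a family of the bundles $E_{t,A}$, and $\det\sE=\det\sP\otimes\OO(\Delta)$. The direct images $\sV$ of $\sE$ and $\sH$ of $\OO(\Delta)$ on $\p^1\times W$ fit into
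\[
0\to\sP\to\sV\to\sQ(-1)\to0,\qquad 0\to\OO\to\sH\to\HH^0(\omega_C)\otimes\OO(-1)\to0 .
\]
Their fibres are $\HH^0(E_{t,A})$ and $\HH^0(\OO_{S_t}(C))$.

Let $\GG$ be the Grassmann bundle of $2$-dimensional subspaces of $\sV$, with tautological subbundle $\sU$. It has dimension $2n+1+\dim W=g+1$. Put $\sL=\det\sP\otimes\det\sU^*$ and $h=c_1(\sL)$. The wedge product $\bigwedge^2\sV\to\det\sP\otimes\sH$ defines a section of the bundle $\sL\otimes\sH$, of rank $g+1$, and we are looking for a zero of this section. So it suffices to show that
\[
c_{g+1}(\sL\otimes\sH)=h\,(h-f)^g>0 .
\]

This number depends on $\sV$ only through its Chern classes, so we may compute it for $\sV=\sP\oplus\sQ(-1)$. Then $h$ is the class of the Schubert divisor $\Theta$ where the projection $\sU\to\sP$ degenerates. Along $\Theta$, the line $\det\sU\subset\bigwedge^2\sV$ has no component in $\det\sP$. Using $\Op(-1)\subset\Op^2$, we obtain inclusions of subbundles
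\begin{align*}
\sL^{-1}(1)|_\Theta&\subset(\sP^*\otimes\sQ)\oplus\big(\det\sP^*\otimes{\textstyle\bigwedge^2}\sQ\big)(-1)\\
&\subset(\sP^*\otimes\sQ)\oplus\big(\det\sP^*\otimes{\textstyle\bigwedge^2}\sQ\big)^{\oplus2}=:\sN .
\end{align*}
The bundle $\sN$ comes from $W$, where its dual is ample. So $h-f$ is the pull-back of an ample class under a morphism $\psi$ from $\Theta$ to the bundle of lines in $\sN$ over $W$.

Since $n\ge2$, the map $\sU\to\sQ(-1)$ is injective at a general point of $\Theta$. There the second component of $\psi$ is non-zero and determines $t\in\p^1$. Then $\psi$ determines $\det\sU$, and hence $\sU$. So $\psi$ is generically injective, and $(h-f)^g\cdot\Theta>0$.
\end{proof}

Write $S=S_t$ and $E=E_{t,A}$ for the pair just found.

\begin{step}
There is a reflexive sheaf $U$ on $X$ with $c_1(U)=1$ and $\HH^0(U^*)=0$, generically generated by its sections, such that either
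\begin{enumerate}[i)]
\item $U$ has rank $2$ and $c_2(U)=m$; or
\item $g=9$, $U$ has rank $3$, $c_2(U)=8$ and $\hh^0(U)\ge6$.
\end{enumerate}
\end{step}

Let $N\subset E$ be the saturated subsheaf of rank $1$ containing $s_1,s_2$, and let $M=(E/N)^{**}$. These sheaves are reflexive on the normal surface $S$, and $N\cong M^*(1)$. The sheaf $M$ is generated outside a finite set, and it is not trivial because $\HH^0(E^*)=0$. So $a=\hh^0(M)$ and $b=\hh^0(N)$ satisfy
\[
a\ge2,\qquad b\ge2,\qquad a+b\ge n+2 .
\]
We shall use only these inequalities and the symmetric relation $N\cong M^*(1)$, so we may assume $a\le b$.

As $a,b\ge2$, the sheaves $M(-1)\cong N^*$ and $N(-1)\cong M^*$ have no sections. Hence the sections of $M$ and $N$ inject into those of the line bundles $M_C$ and $N_C\cong\omega_C\otimes M_C^{-1}$. Apply \eqref{BN} to $M_C$. If $a=2$, it gives $b=n$. If $a\ge3$, it gives $3(n-1)\le ab\le g\le2n+1$, so $n\le4$, and then $g=9$ and $a=b=3$. In both cases $(a+1)b$ and $a(b+1)$ exceed $g$. So, again by \eqref{BN}, we have $\HH^0(M)=\HH^0(M_C)$ and $\hh^1(M_C)=b$, and $M_C$ has no base point. Its degree is $g-1+a-b$, which is $m$ in the first case and $8$ in the second.

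The kernel of $\HH^0(M)\otimes\OO_X\to M$ is reflexive of rank $a$, has $c_1=-1$, and has no sections. Let $U$ be its dual. On a smooth member $S'\ne S$ of the pencil, $U^*$ restricts to the kernel of the surjection $\HH^0(M_C)\otimes\OO_{S'}\to M_C$. Hence $c_2(U)=\deg M_C$. If $M'\subset M$ is the subsheaf generated by the sections, dualizing gives
\[
0\to\OO_X^a\to U\to\EExt^1_X(M',\OO_X)\to0 ,
\]
and the last term is $\HHom_S(M',\OO_S(1))\supset N$. So $U$ is generically generated and $\hh^0(U)\ge a+b$.

\begin{step}
The space $\Mo(m)$ contains an ACM bundle $F$, generated outside a finite set.
\end{step}

By Lemma \ref{minimal}, it is enough to find a stable reflexive sheaf $F$ of rank $2$ with $c_1=1$ and $c_2\le m$. In case i) take $F=U$.

In case ii) we use a conic, as suggested by the description of these bundles in \cite{BF9}. Along a general conic $D$, the sheaf $U$ is locally free and generically generated, of rank $3$ and degree $2$. So $\hh^0(U_D)=5$, and some section $s\neq0$ of $U$ vanishes on $D$. Let $\OO_X(k)$, with $k\ge0$, be the saturation of $\OO_Xs$. Put $U'=U/\OO_X(k)$ and $F=U'^{**}$. Then $F$ is generically generated and $\HH^0(F^*)\subset\HH^0(U^*)=0$. By Lemma \ref{sections} i) we get $k=0$, so $c_1(F)=1$ and $F$ is stable. Since $U'$ is not locally free at any point of $D$, the support of $F/U'$ contains $D$. Thus $c_2(F)\le c_2(U')-2=6=m$.

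\begin{step}\label{ext2}
We have $\Ext^2(F,F)=0$, so $F$ is good.
\end{step}

This is a variant of the argument of \cite[Lemma 3.3]{BF}. The kernel $K$ of $\HH^0(F)\otimes\OO_X\to F$ is reflexive of rank $n\ge3$, with $c_1=-1$ and no sections, and $K^*$ is generically generated. The cokernel has finite length and $F^*$ has no cohomology, so
\[
\Ext^2(F,F)\cong\HH^3(F^*\otimes K)\cong\Hom(K,F^*)^*\cong\Hom(F,K^*)^* .
\]
By stability, the image of a non-zero map $F\to K^*$ has $c_1\ge1$. The double dual of the cokernel of this map would have positive rank, and would be trivial by Lemma \ref{sections} i). This contradicts $\HH^0(K)=0$.

\smallskip
Theorem \ref{thm-odd} is now proved for $d=m$.

\subsection{Bundles with intermediate $c_2$}

All the other values of $d$ come from the following statement.

\begin{prop}\label{smoothing}
Let $F\in\Mo(d)$ be a good bundle. Let $Y\subset X$ be a rational normal curve of degree $e$ at which the Hilbert scheme of $X$ has dimension $e$, and let $T=\Op(e-1)$ on $Y$. Assume that $\dim\Hom(F,T)=e$, and that $\sigma\colon F\to T$ is surjective on global sections. Then $G=\ker\sigma$ lies in $\Mo(d+e)$, and a very general point of any component through $[G]$ is a good bundle.
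\end{prop}

\begin{proof}
The map $\sigma$ is onto and $T(-1)=\Op(-1)$ has no cohomology, so $G\in\Mo(d+e)$. The module $\HH^0_*(T)$ is generated in degree $0$. Hence $\HH^0_*(F)\to\HH^0_*(T)$ is surjective, and $\HH^1_*(G)=0$.

Take an \'etale neighbourhood of $[G]$ carrying a universal sheaf $\sG$. Let $B$ be an irreducible component of it through the point $0$ corresponding to $G$; we shrink $B$ around $0$ when needed. Let $\Sigma\subset X\times B$ be the locus where $\sG$ is not locally free, and let $B'\subset B$ be its image. Put $\delta=2(d+e)-g-2$. We shall prove that, at $0$,
\begin{equation}\label{count}
\dim B-1\le\dim B'\le\delta-1 .
\end{equation}
Since $\dim B\ge\delta$ by \eqref{expdim}, this gives $\dim B=\delta$ and $B'\ne B$. A very general $\sG_b$ is then locally free, with $\HH^1_*(\sG_b)=0$ by semicontinuity, so it is good.

\smallskip
\emph{The first inequality.} Near a point of $Y$ we have $G\cong\cI_Y\oplus\OO_X$. This is the cokernel of $(x,y,0)\colon\OO\to\OO^3$, where $x,y$ are local equations of $Y$. By flatness the resolution lifts locally to
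\begin{equation}\label{local}
0\to\OO\xrightarrow{(u,v,w)}\OO^3\to\sG\to0 ,
\end{equation}
where $(u,v,w)$ restricts to $(x,y,0)$ over $0$. As $\Sigma$ is proper over $B$, we may assume that it is covered by such charts, and that in each of them $\{u=v=0\}$ is smooth over $B$ of relative dimension $1$. The set $\Sigma=\{u=v=w=0\}$ has dimension at least $\dim B$ along $Y\times\{0\}$, and its fibres have dimension at most $1$. So $\dim B'\ge\dim B-1$.

\smallskip
\emph{The second inequality.} If a fibre $\Sigma_b$ is finite, then $\sG_b$ is reflexive by \eqref{local}, hence locally free by \eqref{c3}. So all fibres of $\Sigma\to B'$ have dimension $1$.

Pull everything back to the normalization $B''$ of a component of $B'$ through $0$, and call $0$ a point of $B''$ over it. Some component $\Sigma'$ of $\Sigma$, of dimension $\dim B''+1$, maps onto $B''$. Its fibre over $0$ has dimension $1$, so it is all of $Y$. In each chart, the scheme $\{u=v=0\}$ is normal, contains $\Sigma'$ and has the same dimension. So the two coincide near $Y\times\{0\}$. It follows that $w\in(u,v)$, and after a change of basis $w=0$.

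Thus, after shrinking $B''$, the locus $\Sigma$ is a smooth family of curves $Y_b$ deforming $Y$, and locally $\sG\cong\cI_\Sigma\oplus\OO$. Consequently $\sG^{**}$ is a family of bundles $F_b$ deforming $F$, and $\sG^{**}/\sG$ is a line bundle on $\Sigma$. In other words, $\sG_b$ is the kernel of a map from $F_b$ onto the line bundle of degree $e-1$ on $Y_b$. By our hypotheses and semicontinuity, there are at most $2d-g-2$ parameters for $F_b$, at most $e$ for $Y_b$, and at most $e-1$ for the map up to scalars. The total is $\delta-1$. Since $B''\to\Mo(d+e)$ has finite fibres, \eqref{count} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-odd} for $d\le g+1$]
Let $F\in\Mo(d)$ be good, and let $L\subset X$ be a line at whose general point $F$ is generated by its sections. Then $F_L\cong\Op\oplus\Op(1)$. So $\Hom(F,\OO_L)$ is spanned by one map, which is non-zero on global sections. Proposition \ref{smoothing} with $Y=L$ gives a good bundle in $\Mo(d+1)$.

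If $d\le g$, then $\hh^0(F)\ge3$, and by Lemma \ref{sections} ii) all but finitely many lines are of this kind. We conclude by induction from $d=m$.
\end{proof}

\subsection{Bundles with $c_2=g+2$ and $c_2=g+3$}\label{top}

\begin{lem}
The threefold $X$ is covered by twisted cubics.
\end{lem}

\begin{proof}
The lines sweep out an ample surface, and only finitely many points lie on infinitely many lines. So a general conic $D$ meets some line $L$, and only finitely many. Gluing $D$ and $L$ at one common point gives a stable map of genus $0$ and degree $3$. Its deformation space has dimension at least $-K_X\cdot(D+L)=3$, while the deformations with reducible source depend on $2$ parameters. So it deforms to a map from $\p^1$.

As $D$ is general, we obtain a covering family of such maps, of dimension at least $3$. The general one is not a triple cover of a line, since lines do not cover $X$. Its image is not a plane cubic, by \eqref{planecubics}.
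\end{proof}

Fix a covering component of the space of twisted cubics. Its general member $Y$ is free, so $N_{Y/X}\cong\Op\oplus\Op(1)$ and the Hilbert scheme has dimension $3$ at $Y$. We call a bundle $F\in\Mo(d)$ \emph{balanced} if $F_Y\cong\Op(1)\oplus\Op(2)$ for general $Y$.

If $\hh^0(F)\ge3$, any three given independent sections generate $F$ along a general $Y$, by Lemma \ref{sections} ii) and \S\ref{facts}(d). In that case the only other possible splitting is $\Op\oplus\Op(3)$.

\begin{lem}\label{cubicstep}
If $F\in\Mo(d)$ is good and balanced, and $d\le g$, then $\Mo(d+3)$ contains a good bundle.
\end{lem}

\begin{proof}
Take a $3$-dimensional space $V\subset\HH^0(F)$, a general $Y$, and $T=\Op(2)$ on $Y$. Then $\dim\Hom(F,T)=3$. The kernels of the surjections $\sigma\colon F_Y\to T$ form a $2$-dimensional family of subbundles $\Op(1)\subset F_Y$.

Suppose that $\sigma$ kills some $s\in V\setminus\{0\}$. The restriction $s|_Y$ is not zero, because two sections cannot generate $F_Y$. So $s|_Y$ determines $\ker\sigma$, and it vanishes at a point of $Y$. For each point of $Y$ there is exactly one $[s]\in\p(V)$ vanishing there. Hence these kernels depend on at most one parameter. A general $\sigma$ therefore maps $V$ isomorphically onto $\HH^0(T)$, and Proposition \ref{smoothing} applies.
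\end{proof}

\begin{lem}\label{balanced}
A bundle $F\in\Mo(d)$ with $\hh^0(F)\ge4$ is balanced.
\end{lem}

\begin{proof}
Otherwise the quotient $F_Y\to\OO_Y$ lifts the general $Y$ to a curve $\tilde Y$ in the fourfold $\p(F)$ of $1$-dimensional quotients of $F$. Since $\omega_{\p(F)}\cong\OO_{\p(F)}(-2)$ has degree $0$ on $\tilde Y$, these curves do not cover $\p(F)$. They depend on $3$ parameters, so infinitely many of them pass through one point $z\in\p(F)$.

For each of these, the map $\HH^0(F)\to\HH^0(\OO_Y)=\CC$ is the evaluation at $z$, up to a scalar. Its kernel has dimension at least $3$, and fails to generate $F$ along infinitely many curves. This contradicts Lemma \ref{sections} ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-odd} for $d\in\{g+2,g+3\}$]
\emph{Case $g\ge4$.} Here $m\le g-1$, so there is a good bundle $F\in\Mo(g-1)$. It is balanced by Lemma \ref{balanced}. A general $Y$ misses a given line $L$, so modifying $F$ along $L$ does not change $F_Y$. By semicontinuity, the good bundle of $\Mo(g)$ obtained from $F$ can be chosen balanced too. Apply Lemma \ref{cubicstep} to these two bundles.

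\smallskip
\emph{Case $g=3$.} We first check that the lines of $X$ span $\p^4$. A hyperplane section of a smooth quartic has finitely many singular points, and a line in its smooth locus has self-intersection $-2$. So a hyperplane section containing infinitely many lines is a cone, and all its lines pass through the vertex. By \S\ref{facts}(b), it does not contain all the lines of $X$. (If $X$ is ordinary, it does not even contain all those with normal bundle $\Op\oplus\Op(-1)$, for these move, but not with a fixed point.)

A good bundle in $\Mo(4)$ has two independent sections, which generate it outside a hyperplane. Modifying it along a line not in this hyperplane, as above, gives a good bundle in $\Mo(5)$.

For $d=6$, choose a line $L_0$ which is not contained in the span of the general $Y$. Let $(F,s)$ correspond to a smooth plane cubic residual to $L_0$. Then $F\in\Mo(3)$ is good by \S\ref{low}. Every linear form $s\wedge s'$ vanishes on the plane of the cubic, hence on $L_0$. As $s|_{L_0}\neq0$, all forms $s_1\wedge s_2$ vanish on $L_0$. If $F_Y\cong\Op\oplus\Op(3)$, two independent sections restrict into $\Op(3)$. Their wedge product then defines a hyperplane containing $Y$ and $L_0$, which is impossible. So $F$ is balanced, and Lemma \ref{cubicstep} applies.
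\end{proof}

\subsection{Generic smoothness}

The following refinement, due to Brambilla and Faenzi \cite[Theorem 3.1]{BF}, is not needed for the Theorem. We show that our construction gives it as well.

\begin{prop}
If $X$ is ordinary and $m<d\le g+3$, the good bundle $F\in\Mo(d)$ can be chosen with $\Ext^2(F,F)=0$.
\end{prop}

\begin{proof}
All the lines used above, including $L_0$, can be chosen with normal bundle $\Op\oplus\Op(-1)$. By semicontinuity, it suffices to prove $\Ext^2(G,G)=0$ for each modification $0\to G\to F\to T\to0$ that we made.

Assume first that $\Ext^2(F,F)=0$. As $\HH^1(F^*\otimes T)=0$, we get $\Ext^2(F,G)=0$. So $\Ext^2(G,G)$ embeds in $\Ext^3(T,G)=\Hom(G_Y,\Op(-1))^*$. This group is zero, because $G_Y$ is an extension of $\Op(1)$ by $N_{Y/X}^*\otimes T$, whose summands have non-negative degree. In view of Step \ref{ext2}, it remains to start the induction when $g\le5$.

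If $g=3$, put $\cI=\cI_{L_0}$. The three sections of the minimal bundle $F$ and their wedge products give an exact sequence $0\to F^*\to\OO_X^3\to\cI(1)\to0$. Since $F^*$ and $\cI$ have no cohomology, Serre duality yields
\begin{align*}
\Ext^2(F,F)^*&\cong\HH^1(F^*\otimes F^*)\cong\Hom(F^*,\cI)\\
&\cong\Ext^1(\cI(1),\cI)\cong\HH^0(N_{L_0/X}(-1))=0 .
\end{align*}

If $g\in\{4,5\}$, we treat the first modification $G=\ker(F\to\OO_L)$ directly, adapting \cite[Lemma 3.8]{BF}. Define $K$ as in Step \ref{ext2}; it is now stable of rank $2$. The sheaf $G$ has homological dimension $1$, and $G(-1)$ has no cohomology. So $\Ext^2(G,F)$ is a quotient of $\Ext^3(G,K)=\Hom(K,G(-1))^*$. This group vanishes, since a non-zero map $K\to F(-1)$ is an isomorphism. Moreover $\Ext^1(G,\OO_L)$ embeds in $\Ext^2(\OO_L,\OO_L)$, which is zero because $\HH^1(N_{L/X})=\HH^0(\det N_{L/X})=0$. Hence $\Ext^2(G,G)=0$.
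\end{proof}

\section{The case of even first Chern class}\label{even}

\begin{thm}\label{thm-even}
There is a stable ACM bundle of rank $2$ on $X$ with $c_1=0$ and $c_2=4$, at which the moduli space is smooth of dimension $5$.
\end{thm}

Serre bundles of disjoint conics are a standard source of instantons, see for instance \cite{ACG}. The first order vanishing criterion in the last step is of the kind used in \cite{GL}.

\setcounter{step}{0}
\begin{step}
Construct a bundle $F$ with $c_1=0$ and $c_2=4$ such that $\HH^1_*(F)$ is generated by one element $\eta\in\HH^1(F)$.
\end{step}

By \S\ref{facts}(d), two general conics $C,D$ are disjoint. Applied to $Z=C\cup D$ with $c=0$, the sequence \eqref{serre} gives a bundle $F$ and a section $s$. We have $F_Z\cong N_{Z/X}\cong\OO_Z^2$, and $\HH^2(F)$ embeds in $\HH^2(\cI_Z)\cong\HH^1(\OO_Z)$. So
\begin{equation}\label{van}
\HH^1(F_Z)=0,\qquad\HH^2(F)=0 .
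\end{equation}
The module $\HH^1_*(F)\cong\HH^1_*(\cI_Z)$ is the cokernel of $\HH^0_*(\OO_X)\to\HH^0_*(\OO_C)\oplus\HH^0_*(\OO_D)$. Conics are projectively normal, so it is generated by the class $\eta$ of $(1,0)$.

\begin{step}
Show that $\Ext^2(F,F)=0$, and find $\xi\in\Ext^1(F,F)$ with $\xi\cdot s=\eta$.
\end{step}

Evaluation at $s$ gives exact sequences
\[
0\to F\to F\otimes F^*\to F\otimes\cI_Z\to0,\qquad 0\to F\otimes\cI_Z\to F\to F_Z\to0 .
\]
By \eqref{van} we have $\HH^2(F\otimes\cI_Z)=0$, and then $\HH^2(F\otimes F^*)=0$. For the same reason both maps $\HH^1(F\otimes F^*)\to\HH^1(F\otimes\cI_Z)\to\HH^1(F)$ are onto, which gives $\xi$. As $\eta$ is a generator, the homomorphism of modules $\xi\colon\HH^0_*(F)\to\HH^1_*(F)$ is surjective.

\begin{step}
Deform $F$ in the direction $\xi$.
\end{step}

Since $\Ext^2(F,F)=0$, there is a family of bundles $\sF$ over a smooth connected pointed curve $(B,0)$, with $\sF_0=F$ and Kodaira--Spencer class $\xi$. Let $\varepsilon$ be a local parameter at $0$. Fix $t$, and let $R$ be the stalk at $0$ of the first higher direct image of $\sF(t)$ on $B$. We have an exact sequence
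\[
\HH^0(F(t))\xrightarrow{\ \partial\ }R\xrightarrow{\ \varepsilon\ }R\xrightarrow{\ r\ }\HH^1(F(t)),
\]
in which $r\circ\partial$ is multiplication by $\xi$, hence surjective. Thus $R=\operatorname{Im}\partial+\varepsilon R$. By Nakayama's lemma $R=\operatorname{Im}\partial$, so $R$ is killed by $\varepsilon$. Therefore $\HH^1(\sF_b(t))=0$ for general $b$.

For very general $b$ this holds for all $t$, so $\sF_b$ is ACM. We may also assume $\HH^3(\sF_b)=0$ and $\Ext^2(\sF_b,\sF_b)=0$, since both hold for $F$. Then $\HH^0(\sF_b)=0$ by \eqref{RR}, so $\sF_b$ is stable. The moduli space is smooth at $[\sF_b]$, of dimension $1-\chi(\sF_b,\sF_b)=5$. This proves Theorem \ref{thm-even}, and completes the proof of the Theorem. \qed

\end{document}
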